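\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\kk}{\Bbbk}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\wt}{\operatorname{wt}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Superlinear rigidity of generic Vandermonde matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rigidity of a matrix at rank $r$ is the number of entries that must be changed to bring its rank down to $r$.
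Lokam showed that the $n\times n$ Vandermonde matrix with algebraically independent nodes has quadratic rigidity up to a rank of order $\sqrt n$, and left larger ranks open.
We show that its rigidity is $\Omega(n\log n)$ at rank $n/1000$, where only a linear bound was known, and $\Omega(n^3/r^2)$ at every rank $r$ between $\sqrt n$ and $n/2$.
Both bounds hold in every characteristic and extend to Cauchy matrices.
We also prove a superlinear bound for every generator matrix of a generic Reed--Solomon code of constant rate.
The proofs compare two estimates for the dimension of a space spanned by products of large minors.
\end{abstract}

\maketitle

\section{Introduction}

For a matrix $M$ over a field $F$ and a real number $r>0$, the \emph{rigidity} of $M$ at rank $r$ is
\[
\cR_M(r)=\min\{\text{number of nonzero entries of } S : \rk(M-S)\le r\}.
\]
We allow $S$ to have entries in any extension of $F$.
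Valiant introduced this notion as an approach to lower bounds for linear circuits \cite{Val77}; see \cite[Chapter 2]{Lok09} for a survey.
Throughout, $\kk$ is a subfield of $F$.

\begin{definition}
Rational functions $f_1,\dotsc,f_n\in\kk(t)$ form a \emph{classical system} if they are regular at some point $\tau\in\kk$ and are linearly independent modulo $(t-\tau)^n$.
A \emph{generic evaluation matrix} is an $n\times n$ matrix $(f_j(x_i))$, where the $f_j$ form a classical system and the \emph{nodes} $x_1,\dotsc,x_n\in F$ are algebraically independent over $\kk$.
\end{definition}

Any basis of the polynomials of degree less than $n$ is classical, and the monomial basis gives the \emph{generic Vandermonde matrix} $V=(x_i^{j-1})$.
When $\kk$ is infinite, such a basis stays classical after multiplication by a nonzero rational function.
In this way we obtain the Cauchy matrices $(1/(x_i-y_j))$ with distinct $y_j\in\kk$.
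In characteristic zero, any linearly independent $f_1,\dotsc,f_n$ are classical, because their Wronskian is nonzero.

Lokam \cite{Lok00} studied $V$ as a test case for rigidity lower bounds.
It depends on only $n$ parameters, so the dimension count that shows a general matrix to be rigid says nothing about it.
The closest earlier results are these.
\begin{enumerate}[label=(\roman*)]
\item\label{it:lokam} Lokam \cite{Lok00} proved that $\cR_V(r)=\Omega(n^2)$ when $r$ is at most a small constant times $\sqrt n$, using a dimension argument of Shoup and Smolensky \cite{SS97}.

\item\label{it:untouched} For $\log^2 n\le r\le n/4$, the untouched minor argument of Friedman \cite{Fri93} and Shokrollahi, Spielman, and Stemann \cite{SSS97} gives $\cR_V(r)=\Omega\big(\frac{n^2}{r}\log\frac nr\big)$. It uses only that all minors of $V$ are nonzero.

\item Quadratic bounds at rank proportional to $n$ are known for matrices whose $n^2$ entries are sufficiently independent algebraic numbers \cite{Lok06,KLPS14}.

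\item\label{it:GT} Random Toeplitz matrices also depend on $O(n)$ parameters. Goldreich and Tal \cite{GT18} proved that they have rigidity $\Omega\big(\frac{n^3}{r^2\log n}\big)$ for $r$ between $\sqrt n$ and a small constant times $n$.

\item For some special nodes the rigidity is small. Dvir and Liu \cite{DL20} showed that, over $\mathbb C$, the rank of the Fourier matrix can be lowered to $o(n)$ by changing $n^{1+o(1)}$ entries.
\end{enumerate}

At rank $\varepsilon n$, the bound in \ref{it:untouched} is only linear in $n$.
To our knowledge, it has remained open since \cite{Lok00} whether $\cR_V(\varepsilon n)$ is superlinear for some $\varepsilon>0$.
We settle this question with the following variant of the Shoup--Smolensky dimension.

\begin{definition}
For positive integers $\delta$ and $D$, let $\cP_{\delta,D}(M)\subseteq F$ be the $\kk$-span of all products of $\delta$ minors of $M$ whose sizes sum to at most $D$.
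The empty minor is allowed and equals $1$.
We set $d_{\delta,D}(M)=\dim_\kk\cP_{\delta,D}(M)$.
\end{definition}

The argument in \ref{it:lokam} uses products of entries, and every factor of such a product can be supplied by a matrix of rank $r$.
Such a matrix supplies at most $r$ rows of a minor, however large the minor is.
This is why products of a few large minors give information beyond rank $\sqrt n$.
The dimensions $d_{\delta,D}$ also do not depend on the choice of basis for the span of the $f_j$.

\begin{proposition}\label{prop:basis}
If $A$ is an invertible matrix over $\kk$, then $\cP_{\delta,D}(MA)=\cP_{\delta,D}(M)$.
\end{proposition}

\begin{proof}
By the Cauchy--Binet formula, each minor of $MA$ is a $\kk$-linear combination of minors of $M$ of the same size. The same applies to $A^{-1}$.
\end{proof}

The main theorem concerns linear rank.

\begin{maintheorem}\label{thm:linear}
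Every $n\times n$ generic evaluation matrix $M$, and in particular $M=V$, satisfies
\[
\cR_M(n/1000)\ \ge\ \tfrac14\, n\,(\log_2 n-5).
\]
\end{maintheorem}

We prove Theorem~\ref{thm:linear} in Section~\ref{sec:linear}.
A decomposition of $M$ into a matrix of low rank and a sparse matrix bounds $d_{\delta,D}(M)$ from above (Section~\ref{sec:upper}), and initial terms bound it from below (Section~\ref{sec:chains}).
The lower bound exploits the degree of the entries: products of $O(\log n)$ minors can record independently the digits of the exponents of half of the nodes.

\begin{remark}
The strongest form of the problem asks for $\cR_V(\varepsilon n)\ge n^{1+\eta}$ with $\eta>0$, which is the threshold in Valiant's theorem on circuits of logarithmic depth.
We do not prove this.
Nor do we produce matrices that are explicit in the sense of complexity theory, although Corollary~\ref{cor:nodes} replaces the generic nodes by specific roots of unity.
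\end{remark}

At smaller ranks, the method gains a polynomial factor.

\begin{maintheorem}\label{thm:middle}
Every $n\times n$ generic evaluation matrix $M$ satisfies
\[
\cR_M(r)\ \ge\ 10^{-9}\,\frac{n^3}{r^2}\qquad\text{for } \sqrt n\le r\le n/2.
\]
\end{maintheorem}

At $r=\sqrt n$ this recovers \ref{it:lokam} up to the constant.
It improves \ref{it:untouched} by a factor of order $\frac nr/\log\frac nr$, and it has the shape of \ref{it:GT} without the logarithm.
The proof, in Section~\ref{sec:middle}, counts permutations with no long decreasing subsequence.

\medskip
There are asymptotically good codes with generator matrices that are not rigid \cite{Dvi16}.
Our last theorem shows that, for a generic Reed--Solomon code, superlinear rigidity survives every change of basis, including those that depend on the nodes.
For distinct $z_1,\dotsc,z_N\in F$, a \emph{generator matrix} of the Reed--Solomon code of dimension $k$ is an $N\times k$ matrix whose columns form a basis of
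\[
\{(f(z_1),\dotsc,f(z_N)) : f\in F[t],\ \deg f<k\}.
\]

\begin{maintheorem}\label{thm:code}
For every $\gamma\in(0,\frac12]$ there is $c>0$ such that the following holds for all large $N$.
Suppose that $\gamma N\le k\le(1-\gamma)N$ and that $z_1,\dotsc,z_N\in F$ are algebraically independent over the prime field.
Then every generator matrix $G$ of the Reed--Solomon code of dimension $k$ satisfies
\[
\cR_G(cN)\ \ge\ cN\log N .
\]
\end{maintheorem}

Theorem~\ref{thm:code} is proved in Section~\ref{sec:linear}.
It rests on the fact that a change of basis multiplies all maximal minors by the same scalar.

\subsection*{Open questions}
\begin{enumerate}
\item What is the order of growth of $\cR_V(\varepsilon n)$? Is it superlinear for every $\varepsilon<1$? We have not optimized our constants, but the argument needs $\varepsilon$ to be small.
\item Is the rigidity at linear rank superlinear for the nodes $x_i=i$, or for the generic Toeplitz matrix? In both cases the dimensions $d_{\delta,D}$ are too small for our estimates.
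\end{enumerate}

\subsection*{A note on the ground field}
None of the proofs uses an assumption on the characteristic, and the constants do not depend on $\kk$ or $F$.

\section{Upper bound}\label{sec:upper}

This section bounds $d_{\delta,D}(M)$ in terms of the rigidity of $M$.
The first estimate below suffices for Theorems~\ref{thm:linear} and~\ref{thm:code}.
The second is needed for Theorem~\ref{thm:middle}.

\begin{proposition}\label{prop:upper}
Let $M$ have at most $N$ rows and at most $N$ columns, and let $0<r\le N$.
Put $R=\cR_M(r)$, $\rho=N/r$, and $\sigma=1+R/D$.
Then
\begin{equation}\label{eq:coarse}
d_{\delta,D}(M)\ \le\ (e\rho)^{2\delta r}\binom{D+R}{R}\ \le\ (e\rho)^{2\delta r}(e\sigma)^D .
\end{equation}
If moreover $\sigma\le\rho^2$, then
\begin{equation}\label{eq:fine}
d_{\delta,D}(M)\ \le\ \Big(\frac{e^2\rho^2}{\sigma}\Big)^{\delta r}(e\sigma)^D .
\end{equation}
\end{proposition}

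\begin{proof}
Over an extension of $F$, write $M=L+S$, where $\rk L\le r$ and $S$ has $R$ nonzero entries.
For sets $I$ of rows and $J$ of columns with $|I|=|J|$, multilinearity and Laplace expansion give
\[
\det M_{I,J}=\sum_{\substack{I'\subseteq I,\ J'\subseteq J\\ |I'|=|J'|\le r}}\pm\det L_{I',J'}\cdot\det S_{I\setminus I',\,J\setminus J'} .
\]
Hence $\cP_{\delta,D}(M)$ lies in the $\kk$-span of the products $\Lambda\cdot\mu$ of the following form.
The factor $\Lambda$ is a product of $\delta$ minors of $L$ whose sizes sum to some $s\le\min(\delta r,D)$, and $\mu$ is a monomial of degree at most $D-s$ in the nonzero entries of $S$.

The row sets of the minors in $\Lambda$ form an $s$-element subset of $\delta$ disjoint copies of the set of rows, and likewise for the columns.
So there are at most $\binom{\delta N}{s}^2$ choices of $\Lambda$, and
\begin{equation}\label{eq:sum}
d_{\delta,D}(M)\ \le\sum_{0\le s\le\min(\delta r,D)}\binom{\delta N}{s}^2\binom{D-s+R}{R}.
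\end{equation}

We estimate the two factors separately.
For any real $\beta$ with $0<\beta\le\rho^2$,
\begin{equation}\label{eq:L}
\sum_{0\le s\le\delta r}\binom{\delta N}{s}^2\beta^{-s}
\ \le\ \Big(\frac{\rho^2}{\beta}\Big)^{\delta r}\bigg(\sum_{s\ge 0}\binom{\delta N}{s}\rho^{-s}\bigg)^2
\ \le\ \Big(\frac{e^2\rho^2}{\beta}\Big)^{\delta r},
\end{equation}
since $(1+1/\rho)^{\delta N}\le e^{\delta r}$.
For any integer $u\ge0$,
\begin{equation}\label{eq:S}
\binom{u+R}{R}\ \le\ e^D\sigma^u .
\end{equation}
This is clear if $R=0$.
If $R>0$, the binomial theorem gives $\binom{u+R}{R}\sigma^{-u}(1-1/\sigma)^R\le1$, and $(1-1/\sigma)^{-R}=(1+D/R)^R\le e^D$.

To obtain \eqref{eq:coarse}, bound the last factor in \eqref{eq:sum} by $\binom{D+R}{R}$, and apply \eqref{eq:L} with $\beta=1$ and \eqref{eq:S} with $u=D$.
To obtain \eqref{eq:fine}, apply \eqref{eq:S} with $u=D-s$ and then \eqref{eq:L} with $\beta=\sigma$.
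\end{proof}

\section{Chains}\label{sec:chains}

Here we reduce lower bounds on $d_{\delta,D}(M)$, for a generic evaluation matrix $M$, to a counting problem.
Studying products of minors through their diagonal terms is a standard device in the theory of determinantal rings \cite{Stu90,BC98}.
From now on, the rows, columns, and nodes of $M$ are indexed by $\{0,\dotsc,n-1\}$, and $\be_0,\dotsc,\be_{n-1}$ is the standard basis of $\mathbb Z^n$.

\begin{definition}
A \emph{chain} is a possibly empty set $C=\{(i_1,j_1),\dotsc,(i_p,j_p)\}\subseteq\{0,\dotsc,n-1\}^2$ with $i_1<\dots<i_p$ and $j_1<\dots<j_p$.
Its \emph{weight} is $\wt(C)=\sum_{u=1}^p j_u\be_{i_u}$.
\end{definition}

\begin{proposition}\label{prop:chains}
An $n\times n$ generic evaluation matrix $M$ is invertible, and $d_{\delta,D}(M)$ is at least the number of distinct vectors
\[
\wt(C_1)+\dots+\wt(C_\delta),
\]
where $C_1,\dotsc,C_\delta$ are chains with $|C_1|+\dots+|C_\delta|\le D$.
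\end{proposition}

\begin{proof}
After translating $t$ and the nodes, we may assume that $\tau=0$.
By Proposition~\ref{prop:basis}, we may then assume that $M=(g_j(x_i))$ with $g_j(t)\equiv t^j \pmod{t^n}$.
We view the entries as elements of $\kk[[x_0,\dotsc,x_{n-1}]]$.

For a nonzero power series $\Phi$, let $\init(\Phi)$ be the lexicographically least exponent vector occurring in $\Phi$.
It exists because the lexicographic order on $\mathbb Z_{\ge0}^n$ is a well-order.
We have $\init(\Phi\Psi)=\init(\Phi)+\init(\Psi)$, and series with distinct initial exponents are linearly independent over $\kk$.

For a chain $C$ as in the definition, let $\Delta_C$ be the minor with rows $i_1,\dotsc,i_p$ and columns $j_1,\dotsc,j_p$.
The term of $\Delta_C$ indexed by a permutation $\pi$ has initial exponent $\sum_u j_{\pi(u)}\be_{i_u}$.
These vectors are pairwise distinct, and the least of them comes from the identity.
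Therefore $\Delta_C\ne0$ and $\init(\Delta_C)=\wt(C)$.
In particular, $\det M\neq 0$.
Finally, the product $\Delta_{C_1}\dotsm\Delta_{C_\delta}$ lies in $\cP_{\delta,D}(M)$ and has initial exponent $\wt(C_1)+\dots+\wt(C_\delta)$.
\end{proof}

\section{Linear rank}\label{sec:linear}

We now prove Theorems~\ref{thm:linear} and~\ref{thm:code}.
Both use chains that lie on diagonals of the matrix.

\begin{lemma}\label{lem:digits}
Let $M$ be an $n\times n$ generic evaluation matrix, and let $h=\lceil n/2\rceil$.
If $K\ge2$ and $a\ge1$ are integers with $K^a\le n/2$, then
\[
d_{aK,\,ah}(M)\ \ge\ K^{ah}.
\]
\end{lemma}

\begin{proof}
Take any function $\varphi\colon\{0,\dotsc,h-1\}\to\{0,\dotsc,K^a-1\}$, and write $\varphi(i)=\sum_{\ell=0}^{a-1}\varphi_\ell(i)K^\ell$ in base $K$.
For $0\le\ell<a$ and $0\le\kappa<K$, set
\[
C_{\ell,\kappa}=\{(i,\ i+\kappa K^\ell) : 0\le i<h,\ \varphi_\ell(i)=\kappa\}.
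\]
This is a chain, because $i+\kappa K^\ell\le (h-1)+(K^a-1)\le n-1$.
For each $\ell$, every $i<h$ is a row of exactly one of $C_{\ell,0},\dotsc,C_{\ell,K-1}$.
So these $aK$ chains have total size $ah$, and
\[
\sum_{\ell,\kappa}\wt(C_{\ell,\kappa})=\sum_{i=0}^{h-1}\big(ai+\varphi(i)\big)\,\be_i .
\]
This vector determines $\varphi$, and there are $K^{ah}$ choices of $\varphi$.
Now apply Proposition~\ref{prop:chains}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
There is nothing to prove if $n<32$, so assume that $n\ge32$.
Let $h=\lceil n/2\rceil$ and $a=\lfloor\log_{16}(n/2)\rfloor$.
Then $a\ge1$ and $a\ge(\log_2n-5)/4$.
Put $R=\cR_M(n/1000)$ and $\sigma=1+R/(ah)$.
Lemma~\ref{lem:digits} with $K=16$, together with \eqref{eq:coarse} for $\delta=16a$, $D=ah$, and $\rho=1000$, gives
\[
16^{ah}\ \le\ (1000e)^{32an/1000}\,(e\sigma)^{ah}.
\]
We take $ah$-th roots and use $n/h\le2$ to get
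\[
16\ \le\ (1000e)^{0.064}\,e\,\sigma\ <\ 4.6\,\sigma .
\]
Thus $\sigma>3$, and $R=(\sigma-1)ah>2ah\ge an\ge\frac14n(\log_2n-5)$.
\end{proof}

\begin{remark}
For $1\le r\le n/1000$ and $\rho=n/r$, we may instead take $K=\lfloor\rho/(8\ln(e\rho))\rfloor\ge15$ and $a=\lfloor\log_K(n/2)\rfloor$.
The same comparison gives $K\le(e\rho)^{4K/\rho}e\sigma\le e^{3/2}\sigma$, so $\sigma-1\ge K/7$.
Hence
\[
\cR_M(r)\ \ge\ \frac{aKn}{14}\ =\ \Omega\Big(\frac{n^2}{r}\cdot\frac{\log n}{\log^2(n/r)}\Big).
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Let $n=\lceil\gamma N\rceil$, so that $n\le k$ and $n\le N-k$.
Let $\kk$ be the subfield of $F$ generated by $z_1,\dotsc,z_k$.
It is infinite, and $z_{k+1},\dotsc,z_N$ are algebraically independent over it.
Let $\lambda_1,\dotsc,\lambda_k\in\kk[t]$ be the Lagrange basis for the points $z_1,\dotsc,z_k$.
The top $k\times k$ block $G_0$ of $G$ is invertible, and
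\[
GG_0^{-1}=\begin{pmatrix}I_k\\ B\end{pmatrix},\qquad B=\big(\lambda_j(z_{k+i})\big)_{1\le i\le N-k,\ 1\le j\le k}.
\]
The polynomials $\lambda_1,\dotsc,\lambda_n$ are obtained from a basis of the polynomials of degree less than $n$ by multiplying by $\prod_{n<j\le k}(t-z_j)$.
So they form a classical system, and the top left $n\times n$ block $M$ of $B$ is a generic evaluation matrix.

Up to sign, every minor of $M$, including the empty one, is a maximal minor of $G$ divided by $\det G_0$.
Therefore
\[
(\det G_0)^\delta\cdot\cP_{\delta,D}(M)\ \subseteq\ \cP_{\delta,\,\delta N}(G)\qquad\text{for all $\delta$ and $D$}.
\]
Let $a=\lfloor\log_{16}(n/2)\rfloor$, which is positive for large $N$.
Lemma~\ref{lem:digits} now gives
\[
d_{16a,\,16aN}(G)\ \ge\ 16^{an/2}\ \ge\ 4^{\gamma aN}.
\]

Let $0<\varepsilon<1$ and $R=\cR_G(\varepsilon N)$, and suppose that $R\le\varepsilon aN$.
For $R>0$ we have $\binom{D+R}{R}\le(e(D+R)/R)^R$, and the right side increases with $R$.
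So $\binom{16aN+R}{R}\le(17e/\varepsilon)^{\varepsilon aN}$, which also holds for $R=0$.
By the first inequality in \eqref{eq:coarse},
\[
4^\gamma\ \le\ (e/\varepsilon)^{32\varepsilon}\,(17e/\varepsilon)^{\varepsilon}.
\]
The right side tends to $1$ as $\varepsilon\to0$, so this fails for some $\varepsilon$ depending only on $\gamma$.
For that $\varepsilon$,
\[
\cR_G(\varepsilon N)\ >\ \varepsilon aN\ \ge\ \tfrac{\varepsilon}{4}\,N\big(\log_2(\gamma N)-5\big).
\]
Since $\cR_G(r)$ is nonincreasing in $r$, the theorem follows with any sufficiently small $c\le\varepsilon$.
\end{proof}

\section{Intermediate rank}\label{sec:middle}

It remains to prove Theorem~\ref{thm:middle}.
With $a=1$, Lemma~\ref{lem:digits} uses $K$ chains to give each row $K$ possible exponents.
Chains that are not confined to diagonals raise this number to the order of $K^2$.
This comes from the familiar first moment bound for monotone subsequences of a random permutation; see \cite{Ham72}.

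\begin{lemma}\label{lem:blocks}
Let $M$ be an $n\times n$ generic evaluation matrix, and let $1\le m\le n$ be an integer.
Put $\delta=\lfloor4\sqrt m\rfloor$ and $D=m\lfloor n/m\rfloor$.
Then $D\ge n/2$ and
\[
d_{\delta,D}(M)\ \ge\ (m/e)^D .
\]
\end{lemma}

\begin{proof}
We have $D\ge\max(m,n-m)\ge n/2$.
Let $\ell=\delta+1>4\sqrt m$.
The expected number of decreasing subsequences of length $\ell$ in a uniformly random permutation of $m$ elements is
\[
\binom m\ell\frac1{\ell!}\ \le\ \Big(\frac{e^2m}{\ell^2}\Big)^\ell\ \le\ \Big(\frac{e^2}{16}\Big)^\ell\ <\ \frac12 .
\]
So at least $m!/2\ge(m/e)^m$ permutations have no such subsequence.

Divide $\{0,\dotsc,D-1\}$ into consecutive blocks of size $m$, and apply one of these permutations to each block.
This produces at least $(m/e)^D$ permutations $\pi$ of $\{0,\dotsc,D-1\}$.
A decreasing subsequence of $\pi$ stays within one block, so its length is at most $\delta$.

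Label each $i$ by the length of the longest decreasing subsequence of $\pi$ ending at position $i$.
If $i<i'$ have the same label, then $\pi(i)<\pi(i')$.
Thus the graph of $\pi$ is a disjoint union of $\delta$ chains.
Their total size is $D$, and their total weight is $\sum_{i<D}\pi(i)\be_i$, which determines $\pi$.
Proposition~\ref{prop:chains} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Put $R=\cR_M(r)$ and $\rho=n/r$. We must show that $R\ge10^{-9}n\rho^2$.
Since $M$ is invertible and changing one entry lowers the rank by at most one, we have $R\ge n-r\ge n/2$.
This suffices when $\rho\le10^4$.

Assume that $\rho>10^4$, and let $m=\lfloor\rho^2/256\rfloor$.
Then $m\ge\rho^2/257$, and $m\le n$ because $r\ge\sqrt n$.
Take $\delta$ and $D$ as in Lemma~\ref{lem:blocks}, and put $\sigma=1+R/D$.
Note that
\[
\delta r\ \le\ 4\sqrt m\,r\ \le\ \rho r/4\ =\ n/4\ \le\ D/2 .
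\]
If $\sigma\le\rho^2$, then Lemma~\ref{lem:blocks} and \eqref{eq:fine} give
\[
\frac me\ \le\ \Big(\frac{e^2\rho^2}{\sigma}\Big)^{1/2}e\sigma\ =\ e^2\rho\sqrt\sigma,
\]
and therefore
\[
\sigma\ \ge\ \frac{m^2}{e^6\rho^2}\ \ge\ \frac{\rho^2}{257^2e^6}\ \ge\ \frac{\rho^2}{3\cdot10^7}.
\]
The resulting bound on $\sigma$ also holds if $\sigma>\rho^2$.
As $\rho^2>10^8$, it implies that $\sigma>2$.
We conclude that
\[
R=(\sigma-1)D\ \ge\ \frac\sigma2\cdot\frac n2\ \ge\ 10^{-9}n\rho^2. \qedhere
\]
\end{proof}

For Vandermonde matrices, the proofs need algebraic independence only up to a bounded degree.
As in \cite{Lok06,KLPS14}, this lets us substitute algebraic numbers.

\begin{corollary}\label{cor:nodes}
Suppose that $\xi_0,\dotsc,\xi_{n-1}\in F$ satisfy no nonzero polynomial over the prime field of degree at most $n^2$ in each variable.
Then the matrix $(\xi_i^{\,j})_{0\le i,j<n}$ satisfies the bounds in Theorems~\ref{thm:linear} and~\ref{thm:middle}.
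This applies when $\xi_i\in\mathbb C$ is a primitive $p_i$-th root of unity, for distinct primes $p_i\ge n^2+2$.
\end{corollary}

\begin{proof}
Let $\kk$ be the prime field.
For $M=V$, the proof of Proposition~\ref{prop:chains} needs no translation or change of basis.
The products of minors used in Lemmas~\ref{lem:digits} and~\ref{lem:blocks} are then linearly independent polynomials over $\kk$.
Each row occurs in at most $a\le n$ factors in the first lemma, and in at most one factor in the second.
So these polynomials have degree at most $n^2$ in each variable, and their values at $(\xi_i)$ remain linearly independent.
For the same reason, the determinant remains nonzero.
Proposition~\ref{prop:upper} holds for every matrix, so both proofs go through.

For the last assertion, the fields $\mathbb Q(\xi_i)$ are linearly disjoint over $\mathbb Q$, and they have degrees $p_i-1>n^2$.
\end{proof}

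\end{document}
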